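\documentclass[12pt,a4paper]{article}
\usepackage[margin=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\begin{document}

\title{A greedy proof of the equitable vertex arboricity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof that a graph of maximum degree at
most $2r-1$ has an equitable partition into $r$ induced forests, a recent
theorem of Niu and Zhang and of Gao and Shan. The forests are chosen
greedily along a vertex ordering. At no extra cost, the proof gives an
equitable partition into $r$ induced $(k-1)$-degenerate subgraphs when
the maximum degree is at most $kr-1$, as conjectured by Zhang and Zhang.
\end{abstract}

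\section{Introduction}

Graphs in this note are finite and have no loops or multiple edges. An
\emph{equitable $r$-partition} of a graph divides its vertices into $r$
classes, possibly empty, whose sizes are within one of each other. It is
an \emph{equitable tree-$r$-coloring} if no class contains a cycle.

By a theorem of Chartrand, Kronk, and Wall~\cite{CKW}, the vertices of a
graph $G$ with maximum degree $\Delta(G)\le2r-1$ can be covered by $r$
induced forests. The equitable vertex arboricity conjecture of Wu, Zhang,
and Li~\cite{WZL} asks for a partition into such forests of nearly equal
size. It was recently proved by Niu and Zhang~\cite{NZ} and by Gao and
Shan~\cite{GS}.

\begin{theorem}\label{thm:main}
If $r\ge1$ is an integer and $\Delta(G)\le2r-1$, then $G$ has an
equitable tree-$r$-coloring.
\end{theorem}

Our purpose is to give a much simpler proof. A graph is
\emph{$(k-1)$-degenerate} if each of its nonempty subgraphs has a vertex
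of degree less than $k$, so the forests are the $1$-degenerate graphs.
We use nothing else about forests, and therefore prove the following
statement, of which Theorem~\ref{thm:main} is the case $k=2$.

\begin{theorem}\label{thm:general}
If $k,r\ge1$ are integers and $\Delta(G)\le kr-1$, then $G$ has an
equitable $r$-partition in which every class induces a
$(k-1)$-degenerate graph.
\end{theorem}

\noindent The complete graph $K_{kr+1}$ shows that $kr-1$ cannot be
replaced by $kr$.

\subsection*{Related work}

The case $k=1$ of Theorem~\ref{thm:general} is the Hajnal--Szemer\'edi
theorem~\cite{HS}, which we do not assume. The general statement was
conjectured by Zhang and Zhang~\cite{ZZ}; see
also~\cite[Conjecture~1.5]{GLS}. To our knowledge it was open for
$k\ge3$. For $k\ge2$, Gao, Lo, and Shan~\cite{GLS} obtained its conclusion
under the stronger hypothesis $\Delta(G)\le(k-1)(r-1)$. The earlier
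partial results on Theorem~\ref{thm:main} are surveyed in~\cite{NZ}.

Both previous proofs of Theorem~\ref{thm:main} use the recoloring method
of Kierstead and Kostochka~\cite{KK}, which was adapted to forests
in~\cite{GLS}. They study a digraph of possible moves in an extremal
partial coloring, use weighted counts to find a vertex with three
neighbors in one tree, and exclude that vertex by further exchanges and
counts. None of these steps is needed here. The result of~\cite{GS} also
allows one vertex of larger degree, an extension that we do not consider.

The work closest to ours in method is DeBiasio's new proof of the
Hajnal--Szemer\'edi theorem~\cite{DeB}, which builds on
Lov\'asz~\cite{Lov} and Catlin~\cite{Cat} and whose main idea he credits
to ChatGPT. He chooses a cut by a potential function, removes one class
that meets each side in a prescribed number of vertices, and colors both
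sides by induction. We borrow the idea of this shared class, and our
Lemma~\ref{lem:shared} plays the role of his Lemma~2.2. The new point is
to replace the cut by a chain of nested sets. Only one side of the shared
class then needs the degree bound required for induction, because the
other side can be colored greedily.

Two further ingredients are known, and we include their short proofs.
Each step of Lemma~\ref{lem:chain} is the partition argument of
Lov\'asz~\cite{Lov}, essentially in the form given by Favaron~\cite{Fav}.
The edge count in Lemma~\ref{lem:block} occurs in the proofs
of~\cite[Lemma~2.3]{GLS} and~\cite[Lemma~2.1]{NZ}.

\vspace{2mm}\noindent\textbf{Organization:} Section~\ref{sec:chain}
constructs the chain and shows that a greedy class takes its share of
every set in it. Section~\ref{sec:shared} builds the shared class.
Section~\ref{sec:final} assembles the partition.

\vspace{2mm}\noindent\textbf{Notations:} Throughout, $G$ is a graph with
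vertex set $V$ and $\Delta(G)\le kr-1$. For $S\subseteq V$, the number of
edges inside $S$ is $e(S)$, and the number of neighbors of $v$ in $S$ is
$d_S(v)$. We call $S$ \emph{sparse} if it induces a $(k-1)$-degenerate
graph, and we put
\[
S^*=\{u\in S:d_S(u)\ge k-1\}.
\]
A reader interested only in Theorem~\ref{thm:main} may take $k=2$. Then
the sparse sets are the induced forests, and $S^*$ is $S$ without its
isolated vertices.

\section{Greedy classes along a chain}\label{sec:chain}

\begin{lemma}\label{lem:chain}
There are sets
$\varnothing=A_0\subseteq A_1\subseteq\dots\subseteq A_r=V$ such that
\begin{align}
d_{A_q}(v)&\le kq-1 &&(0\le q\le r,\ v\in A_q),\label{eq:inside}\\
d_{A_q}(v)&\ge kq &&(0\le q<r,\ v\in A_{q+1}\setminus A_q).\label{eq:outside}
\end{align}
\end{lemma}

\begin{proof}
The set $A_r=V$ satisfies~\eqref{eq:inside}. For $q=r-1,\dots,0$, let
$A_q$ be a set $X\subseteq A_{q+1}$ that maximizes
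$(kq-\frac12)|X|-e(X)$. Deleting a vertex cannot increase this quantity,
which gives~\eqref{eq:inside}. Neither can adding a vertex of $A_{q+1}$,
which gives~\eqref{eq:outside}. For $q=0$, \eqref{eq:inside} forces
$A_0=\varnothing$.
\end{proof}

Fix such a chain, and order $V$ so that every $A_q$ is an initial
segment. To \emph{extend a sparse set greedily through $W\subseteq V$},
examine the vertices of $W$ in this order, and add each one whose addition
leaves the current set sparse.

We say that $S$ \emph{blocks} a vertex $v\notin S$ if $v$ has at least
$k$ neighbors in $S^*$. In that case every superset of $S$ that avoids $v$
also blocks $v$. Moreover,
\begin{equation}\label{eq:reject}
\text{if $S$ is sparse and $S\cup\{v\}$ is not, then $S$ blocks $v$.}
\end{equation}
To see this, take a subgraph of minimum degree at least $k$ with all its
vertices in $S\cup\{v\}$. It contains $v$, and the neighbors of $v$ in
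this subgraph lie in $S^*$.

\begin{lemma}\label{lem:block}
Let $1\le q\le r$. If $T\subseteq A_q$ blocks every vertex of
$A_q\setminus T$, then $|A_q|\le q|T|$. The inequality is strict if $T$
is not sparse.
\end{lemma}

\begin{proof}
By~\eqref{eq:inside}, a vertex of $T^*$ has at most
$(kq-1)-(k-1)=k(q-1)$ neighbors in $A_q\setminus T$. Counting the edges
between $T^*$ and $A_q\setminus T$ gives
$k|A_q\setminus T|\le k(q-1)|T|$, as required. If $T$ is not sparse, then
some vertex of $T^*$ has at least $k$ neighbors in $T$, and the count is
strict.
\end{proof}

For vertices outside $A_j$, the ordering improves the factor $q$ to
$q-j$.

\begin{lemma}\label{lem:greedy}
Let $0\le j<r$ and $W\subseteq V\setminus A_j$. There is a sparse set
$F\subseteq W$ such that
\[
|F\cap A_q|\ge\frac{|W\cap A_q|}{q-j}\qquad(j<q\le r).
\]
\end{lemma}

\begin{proof}
Obtain $F$ by extending the empty set greedily through $W$. Fix $q>j$,
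and put $T=F\cap A_q$ and $Z=(W\cap A_q)\setminus F$.
By~\eqref{eq:reject}, every vertex of $Z$ has at least $k$ earlier
neighbors in $T^*$.

Every $u\in T^*$ has at least $kj+k-1$ neighbors that precede $u$ or
belong to $T$. Indeed, if $u\in A_{j+1}$, then $u$ has at least $kj$
neighbors in $A_j$ by~\eqref{eq:outside}, and at least $k-1$ more in $T$.
Otherwise $u\in A_{i+1}\setminus A_i$ for some $i\ge j+1$,
and~\eqref{eq:outside} gives at least $k(j+1)$ earlier neighbors.

All these neighbors lie in $A_q$. So by~\eqref{eq:inside}, $u$ has at most
$k(q-j-1)$ later neighbors in $Z$. Hence $k|Z|\le k(q-j-1)|T|$, that is,
$|W\cap A_q|\le(q-j)|T|$.
\end{proof}

\section{A class with a prescribed intersection}\label{sec:shared}

A set $A_a$ may have too many vertices for $a$ classes. The next lemma
provides a class that removes exactly the surplus.

\begin{lemma}\label{lem:shared}
Let $1\le a<r$, and let $p$ be an integer with $0\le p\le|A_a|/a$. There
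is a sparse set $S$ such that $|S\cap A_a|=p$ and
\begin{equation}\label{eq:shared}
|S\cap A_q|\ge\min\left\{p+\frac{|A_q\setminus A_a|}{q-a},\
\left\lfloor\frac{|A_q|}{q}\right\rfloor\right\}\qquad(a<q\le r).
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be given by Lemma~\ref{lem:greedy} for $j=a$ and
$W=V\setminus A_a$. Start with $S=F$ and proceed in two stages.
\begin{enumerate}
\item While $|S\cap A_a|<p$, add to $S$ a vertex of $A_a\setminus S$ that
keeps $S$ sparse. Whenever there is no such vertex, delete the last vertex
of $S\setminus A_a$ instead.
\item Extend $S$ greedily through $V\setminus A_a$.
\end{enumerate}
The first stage cannot get stuck. If nothing could be added or deleted,
then $S$ would be a maximal sparse subset of $A_a$, and~\eqref{eq:reject}
and Lemma~\ref{lem:block} would give $|S|\ge|A_a|/a\ge p$. The stage ends
after at most $p+|F|$ steps. From now on $S$ denotes the final set, which
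is sparse and has $|S\cap A_a|=p$.

Fix $q>a$. If no vertex of $A_q$ was deleted, then
$|S\cap A_q|\ge p+|F\cap A_q|$, which is at least the first term of the
minimum in~\eqref{eq:shared}.

Otherwise, let $y$ be the vertex removed in the final deletion, and let
$S_0$ be the current set just before that deletion. Vertices are deleted
in decreasing order, so $y\in A_q$. Put $T=(S\cap A_q)\cup\{y\}$. Since
$y$ is the last vertex of $S_0$ and no other vertex of $S_0$ is deleted,
we have $S_0\subseteq T\subseteq A_q$.

No vertex of $A_a\setminus S_0$ could be added to $S_0$. Hence $T$ blocks
every vertex of $A_a\setminus T$, by~\eqref{eq:reject}. It also follows
that $T$ is not sparse, because $T$ contains $S_0$ and the vertex of
$A_a\setminus S_0$ that was added right after $y$ was deleted. Finally,
each vertex of $A_q\setminus(A_a\cup T)$ was rejected in the second stage
at a time when the current set was contained in $T$, so $T$ blocks it as
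well. Lemma~\ref{lem:block} now gives
\[
|A_q|<q|T|\le q\bigl(|S\cap A_q|+1\bigr),
\]
and therefore $|S\cap A_q|\ge\lfloor|A_q|/q\rfloor$.
\end{proof}

\section{Completing the partition}\label{sec:final}

We now prove Theorem~\ref{thm:general}. By induction, we may assume that
it holds with any smaller positive integer in place of $r$. Let
$m_1\le\dots\le m_r\le m_1+1$ be the class sizes in an equitable
$r$-partition of $V$, and put $t_q=m_1+\dots+m_q$, with $t_0=0$.

For $0\le j\le r$, call a set $U\subseteq V$ \emph{$j$-good} if it can be
partitioned into $j$ sparse sets of sizes $m_1,\dots,m_j$ and
\begin{equation}\label{eq:good}
|A_q\setminus U|\le t_q-t_j\qquad(j\le q\le r).
\end{equation}
Condition~\eqref{eq:good} says that classes $j+1,\dots,q$ have room for
the remaining vertices of $A_q$. Our aim is to find an $r$-good set. We
shall twice cut a sparse set down to size. If $C$ consists of the first
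$m$ vertices of a set $S$, then, since $A_q$ is an initial segment,
\begin{equation}\label{eq:first}
|C\cap A_q|=\min\{m,|S\cap A_q|\}.
\end{equation}

\begin{lemma}\label{lem:step}
If $j<r$ and there is a $j$-good set, then there is a $(j+1)$-good set.
\end{lemma}

\begin{proof}
Let $U$ be $j$-good, and put $m=m_{j+1}$. By~\eqref{eq:good} with $q=j$,
the set $W=V\setminus U$ avoids $A_j$. For $q>j$, put
$s_q=t_q-t_j-|W\cap A_q|$. Then $s_q\ge0$, $s_r=0$, and
\[
|W\cap A_q|\ge(q-j)m-s_q\ge(q-j)(m-s_q).
\]
Lemma~\ref{lem:greedy} therefore gives a sparse set $F\subseteq W$ with
$|F\cap A_q|\ge m-s_q$ for all $q>j$. In particular, $|F|\ge m$. Let $C$
consist of the first $m$ vertices of $F$. For $q>j$, we have
$|C\cap A_q|\ge m-s_q$ by~\eqref{eq:first}, so
\[
|A_q\setminus(U\cup C)|\le(t_q-t_j-s_q)-(m-s_q)=t_q-t_{j+1}.
\]
Thus $U\cup C$ is $(j+1)$-good.
\end{proof}

\begin{lemma}\label{lem:start}
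There is a $j$-good set for some $j$ with $0\le j\le r$.
\end{lemma}

\begin{proof}
Put $s_q=t_q-|A_q|$, so that $s_0=s_r=0$. If no $s_q$ is negative, then
the empty set is $0$-good. Otherwise, let $a$ be the largest index with
$s_a<0$. Then $1\le a<r$. Put
\[
m=m_1,\qquad p=|A_a|-(t_{a+1}-m).
\]
By the choice of $a$,
\[
t_{a+1}-m\le t_a+1\le|A_a|\le|A_{a+1}|\le t_{a+1}.
\]
Together with $t_a\ge am$, this gives $0\le p\le m\le|A_a|/a$. Let $S$ be
the set provided by Lemma~\ref{lem:shared}. For $q>a$ we have $s_q\ge0$,
and hence
\begin{align*}
|A_q\setminus A_a|&=(t_q-t_{a+1}+m)-s_q-p\ge(q-a)(m-s_q-p),\\
|A_q|&=t_q-s_q\ge q(m-s_q).
\end{align*}
So both terms of the minimum in~\eqref{eq:shared} are at least $m-s_q$.
Taking $q=r$ shows that $|S|\ge m$. Let $C$ consist of the first $m$
vertices of $S$. By~\eqref{eq:first},
\[
|C\cap A_a|=p,\qquad |C\cap A_q|\ge m-s_q\quad(a<q\le r).
\]

The set $A_a\setminus C$ has $t_{a+1}-m=m_2+\dots+m_{a+1}$ vertices, and
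by~\eqref{eq:inside} it induces a graph of maximum degree at most $ka-1$.
By the induction hypothesis, it has an equitable partition into $a$ sparse
sets, whose sizes must be $m_2,\dots,m_{a+1}$. These sets and $C$
partition $U=A_a\cup C$ into sparse sets of sizes $m_1,\dots,m_{a+1}$.
For $q>a$,
\begin{align*}
|A_q\setminus U|&=|A_q|-|A_a\setminus C|-|C\cap A_q|\\
&\le(t_q-s_q)-(t_{a+1}-m)-(m-s_q)=t_q-t_{a+1}.
\end{align*}
Thus $U$ is $(a+1)$-good.
\end{proof}

By Lemma~\ref{lem:start} and repeated use of Lemma~\ref{lem:step}, there
is an $r$-good set. It has $t_r=|V|$ vertices, so $V$ is partitioned into
sparse sets of sizes $m_1,\dots,m_r$. This proves
Theorem~\ref{thm:general}, and taking $k=2$ gives
Theorem~\ref{thm:main}.\hfill$\square$

\end{document}
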